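\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\RM{\mathbb{R}}
\def\SM{\mathbb{S}}
\def\Ric{\mathrm{Ric}}
\def\id{\mathrm{id}}
\def\scal{\mathrm{scal}}
\def\T{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title[Generalized Killing spinors]{Generalized Killing spinors on Einstein
four-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moroianu and Semmelmann that a generalized Killing
spinor on a compact Einstein $4$-manifold of positive scalar curvature is a Killing spinor on
the round sphere. The proof uses the Cauchy--Schwarz inequality and one integration by parts.
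It also gives the same statement in dimension $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian spin manifold. A non-zero spinor $\Psi$ is called a
{\it generalized Killing spinor} if there is a field $A$ of symmetric endomorphisms of $\T M$ with
\begin{equation}\label{gks}
\nabla_X\Psi=A(X)\cdot\Psi,\qquad\forall\ X\in\T M.
\end{equation}
Killing spinors correspond to the case where $A$ is a non-zero constant times the identity.
Equation \eqref{gks} is the one inherited by a hypersurface from a parallel spinor of the ambient
space, $2A$ being the shape operator \cite{bgm}, and all real analytic solutions are obtained in
this way \cite{amm}.

Motivated by an analogy with the Goldberg conjecture, Moroianu and Semmelmann \cite{ms1} asked
when such a spinor on a compact Einstein manifold of positive scalar curvature has to be Killing.
They described counterexamples in dimensions $3$, $6$ and $7$. Their main theorem
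\cite[Thm.~4.8]{ms1} says that in dimension $4$ the spinor is always Killing and the manifold is
a round sphere.

Their proof, which is the only one we know of, starts from a function $f$ and a vector field $V$
built from the chiral parts of $\Psi$. Using the splitting of $2$-forms in dimension $4$, they
express $d^\nabla A$ and the full curvature tensor through $A$ and $\Psi$, and show in an adapted
frame that $V$ is an eigenvector of $A$. They then derive a differential equation for the
eigenvalue, find a first integral, and evaluate it at an extremum of $f$. In the sequel
\cite[Sect.~3]{ms2} they treat the round $\SM^8$, as well as the round $\SM^{8k}$ when $V$ is
non-zero on a dense set. That argument is shorter, but it assumes constant sectional curvature.

In Theorem \ref{dim4} below we reprove the four-dimensional result. We keep $f$ and $V$, together
with the elementary identities of Section \ref{sec3}, which in dimension $4$ all appear in
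\cite{ms1} and are proved again here. All the subsequent steps just listed are replaced by one
observation: the divergence \eqref{main} is a sum of two terms, and each of them is non-negative
by the Cauchy--Schwarz inequality. No curvature other than the Ricci tensor is needed, and
$2$-forms do not occur. The divergence is modelled on the classical integral formulas for
hypersurfaces of Hsiung \cite{hs} and Reilly \cite{re}, see Section \ref{sec5}.

The assumption that the dimension is exactly $4$ only serves to show that $f$ and $V$ do not both
vanish. This also holds in dimension $8$, so the result of \cite{ms2} on $\SM^8$ extends to all
compact Einstein $8$-manifolds of positive scalar curvature (Theorem \ref{dim8}).

\section{Preliminaries}

Our conventions are those of \cite{lm}. Manifolds are connected and without boundary, and
{\em the dimension $n$ of $M$ is a multiple of $4$}. The reader may take $n=4$ throughout.
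We do not distinguish between vectors and $1$-forms, and $\{e_i\}$ stands for a local orthonormal
frame. For a symmetric endomorphism field $E$ we write $|E|^2=\tr(E^2)$ and
$\dv E=\sum_i(\nabla_{e_i}E)e_i$.

The spinor bundle $\Sigma M$ may be taken real or complex. In the second case $\la\cdot,\cdot\ra$
denotes the real part of the Hermitian product. Vectors act skew-symmetrically on spinors, and
\begin{equation}\label{xy}
\la X\cdot\Phi,Y\cdot\Phi\ra=-\la X\cdot Y\cdot\Phi,\Phi\ra=g(X,Y)\,|\Phi|^2 .
\end{equation}
The volume element induces a parallel orthogonal splitting $\Sigma M=\Sigma^+M\oplus\Sigma^-M$,
whose summands are exchanged by the action of vectors.

We use two classical results. The first is the Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac14\scal$ for the Dirac operator $D=\sum_ie_i\cdot\nabla_{e_i}$, see
\cite{lm}. The second is needed only to identify the metric once the spinor is known to be Killing.
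It is Obata's theorem \cite{ob}: a complete Riemannian manifold of dimension $n\ge2$ carrying a
function $f\not\equiv0$ with $\nabla df=-fg$ is isometric to the unit sphere $\SM^n$.

\section{Generalized Killing spinors}\label{sec3}

Let $\Psi=\Psi^++\Psi^-$ be a generalized Killing spinor. Since $\la\nabla_X\Psi,\Psi\ra=0$, its
length is a non-zero constant. We set
$$
S:=2A,\qquad H:=\tr S,\qquad P:=H\,\id-S,
$$
and define the function $f$ and the vector field $V$ by
$$
f:=|\Psi^+|^2-|\Psi^-|^2,\qquad g(V,X):=2\la X\cdot\Psi^+,\Psi^-\ra .
$$
In the notation of \cite{ms1} these are $1-2h$ and $2\eta$. The following identities correspond
to parts of Lemmas 3.1, 4.1 and 4.3 of that paper.

\begin{elem}
For every generalized Killing spinor one has
\begin{gather}
\tr(PS)=H^2-|S|^2=\scal,\qquad \dv P=0,\label{con}\\
df=-SV,\qquad \nabla V=fS,\label{fv}\\
\Ric(V)=PSV.\label{ric}
\end{gather}
\end{elem}

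\begin{proof}
From $\nabla_X\Psi=\frac12SX\cdot\Psi$ and the symmetry of $S$ we get $D\Psi=-\frac12H\Psi$ and
$$
D^2\Psi=\tfrac14H^2\Psi-\tfrac12\,dH\cdot\Psi,\qquad
\nabla^*\nabla\Psi=\tfrac14|S|^2\Psi-\tfrac12\,(\dv S)\cdot\Psi .
$$
The Lichnerowicz formula thus becomes $(H^2-|S|^2-\scal)\Psi=2(\dv P)\cdot\Psi$. The two sides are
orthogonal to each other, so both vanish. This proves \eqref{con}.

The chiral parts satisfy $\nabla_X\Psi^\pm=\frac12SX\cdot\Psi^\mp$. Together with \eqref{xy} this
gives \eqref{fv}:
\begin{align*}
df(X)&=\la SX\cdot\Psi^-,\Psi^+\ra-\la SX\cdot\Psi^+,\Psi^-\ra=-g(V,SX),\\
g(\nabla_XV,Y)&=\la Y\cdot SX\cdot\Psi^-,\Psi^-\ra+\la Y\cdot\Psi^+,SX\cdot\Psi^+\ra=f\,g(SX,Y).
\end{align*}

Finally, $\nabla V=fS$ implies $R_{Y,X}V=(\nabla_Y(fS))X-(\nabla_X(fS))Y$. Taking the trace
in $Y$ we obtain
$$
\Ric(V)=\dv(fS)-d(fH)=-\dv(fP)=-P(df)=PSV,
$$
which is \eqref{ric}.
\end{proof}

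\section{Generalized Killing spinors on Einstein manifolds}

\subsection{The integral formula}
From now on $(M,g)$ is Einstein with positive scalar curvature. We rescale the metric so that
$\Ric=(n-1)\,\id$, which only multiplies $A$ by a constant. Then \eqref{con} and \eqref{ric} give
\begin{equation}\label{ein}
H^2-|S|^2=n(n-1),\qquad (H\,\id-S)SV=(n-1)V .
\end{equation}

\begin{elem}\label{cs}
At every point of $M$ one has $|H|\ge n$ and $g(SV,V)\le|V|^2$.
\end{elem}

\begin{proof}
The first inequality follows from \eqref{ein} and $|S|^2\ge H^2/n$.

For the second, expand $V$ in an orthonormal basis of eigenvectors of $S$. It suffices to show that
$s\le1$ whenever $s$ is the eigenvalue of a basis vector along which $V$ has a non-zero component.
Let $t:=H-s$ be the sum of the other $n-1$ eigenvalues. Then $st=n-1$ by \eqref{ein}, and
$|S|^2\ge s^2+\frac{t^2}{n-1}$ by the Cauchy--Schwarz inequality. Hence
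$$
n(n-1)=(s+t)^2-|S|^2\le 2(n-1)+\tfrac{n-2}{n-1}\,t^2 .
$$
This says that $|t|\ge n-1$, and so $|s|\le1$.
\end{proof}

\begin{epr}\label{rig}
If $M$ is compact and the pair $(f,V)$ is nowhere zero, then $A=\pm\frac12\id$ and $(M,g)$ is
isometric to $\SM^n$.
\end{epr}

\begin{proof}
Replacing $\Psi$ by $\Psi^+-\Psi^-$ changes $(S,f,V)$ into $(-S,f,-V)$. By Lemma \ref{cs} and
connectedness we may therefore assume $H\ge n$ everywhere. From \eqref{con}--\eqref{ric} we compute
\begin{align*}
\dv(fV)&=Hf^2-g(SV,V),\\
\dv(fPV)&=\tr(PS)f^2-g(PSV,V)=(n-1)\big(nf^2-|V|^2\big),
\end{align*}
and thus
\begin{equation}\label{main}
\dv\Big(fV-\tfrac1{n-1}\,fPV\Big)=(H-n)f^2+\big(|V|^2-g(SV,V)\big).
\end{equation}
The left hand side has integral zero, and both terms on the right are non-negative by
Lemma \ref{cs}. So both terms vanish identically.

On the open set $\{H>n\}$ we then have $f=0$, hence $SV=-df=0$, hence $V=0$ by \eqref{ein}.
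By assumption this set is empty. Therefore $H=n$, and \eqref{ein} gives $|S|^2=n$, so that
$|S-\id|^2=|S|^2-2H+n=0$.

Now \eqref{fv} reads $V=-df$ and $\nabla df=-fg$. In particular $f\not\equiv0$, and Obata's theorem
shows that $(M,g)$ is the unit sphere.
\end{proof}

\subsection{The case of dimension $4$}
Here the hypothesis on $(f,V)$ is automatic.

\begin{ath}[Moroianu--Semmelmann]\label{dim4}
If a compact Einstein $4$-manifold of positive scalar curvature carries a generalized Killing spinor
$\Psi$, then it is a round sphere and $\Psi$ is a Killing spinor.
\end{ath}

\begin{proof}
Suppose that $f(p)=0$. Then $\Psi^+_p$ and $\Psi^-_p$ are both non-zero. The map
$X\mapsto X\cdot\Psi^+_p$ from $\T_pM$ to $\Sigma^-_pM$ is injective by \eqref{xy}, and both spaces
have real dimension $4$. So $X\cdot\Psi^+_p=\Psi^-_p$ for some $X$, and
$g(V_p,X)=2|\Psi_p^-|^2\ne0$. Thus $(f,V)$ is nowhere zero and Proposition \ref{rig} applies.
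\end{proof}

\subsection{The case of dimension $8$}
The dimension count above comes from \cite{ms1}. As noticed in \cite[Cor.~3.2]{ms2}, it is also
valid for $n=8$.

\begin{ath}\label{dim8}
If a compact Einstein $8$-manifold of positive scalar curvature carries a generalized Killing spinor
$\Psi$, then it is a round sphere and $\Psi$ is a Killing spinor.
\end{ath}

\begin{proof}
In dimension $8$ the complex spinor bundle is the complexification of the real one, and the real and
imaginary parts of a solution of \eqref{gks} are solutions for the same $A$. We may thus assume
that $\Psi$ is real. The real half-spinor bundles have rank $8$, so the proof of Theorem \ref{dim4}
carries over.
\end{proof}

\section{Final remarks and open questions}\label{sec5}

The proof has a simple extrinsic meaning. Let $M$ be a hypersurface of a product $\RM\times N$ with
$N$ Ricci-flat, with unit normal $\nu$ and shape operator $S=-\nabla\nu$, and write
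$\partial_t=V+f\nu$ along $M$. Then \eqref{con} consists of the contracted Gauss and Codazzi
equations, \eqref{fv} says that $\partial_t$ is parallel, and $P$ is the first Newton tensor used in
\cite{re}. The spinor supplies these equations even when no ambient space is given.

In this setting Theorem \ref{dim8} has the following consequence.

\begin{ecor}
Let $N^8$ be a spin manifold with a non-zero parallel spinor. Every compact oriented Einstein
hypersurface of positive scalar curvature in $\RM\times N$ is totally umbilical and isometric to a
round sphere.
\end{ecor}

\begin{proof}
The product has a non-zero parallel spinor. By \cite{bgm}, its restriction to the hypersurface
solves \eqref{gks} with $2A$ equal, up to sign, to the shape operator. Now apply Theorem \ref{dim8}.
\end{proof}

Our argument relies on the chiral splitting, so it does not apply in odd dimensions, and in
particular not to the separate result on the round $\SM^5$ in \cite[Thm.~4.9]{ms1}. In dimension
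$n=4k\ge12$ it leaves exactly one case undecided. Indeed, $f^2+|V|^2$ is constant by \eqref{fv}, so
Proposition \ref{rig} applies as soon as $|\Psi^+|\ne|\Psi^-|$ at a single point. This suggests
the following question.

\begin{itemize}
\item Can a compact Einstein manifold of positive scalar curvature and dimension $4k\ge12$ carry a
generalized Killing spinor with $|\Psi^+|=|\Psi^-|$ everywhere?
\end{itemize}

\end{document}
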